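\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\cS}{\mathcal S}

\title{A short proof for the free boundaries of a three-position regime-switching trading model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guan, Peng and Xu that the four switching boundaries of a long--flat--short trading model are separated, strictly monotone and $C^\infty$. Their system of three variational inequalities reduces to one scalar double obstacle problem, started once from each obstacle. The regularity of all four boundaries then comes from a single estimate, $|u_t|\le Cu_p$. We use only textbook parabolic theory and quote no result on free boundaries. Smoothness and strictness hold wherever a boundary lies in the domain, and an example shows that they can fail on its edges.

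\bigskip
\noindent{\bf Keywords.} free boundary; optimal switching; double obstacle problem; regime-switching

\bigskip
\noindent{\bf Mathematics Subject Classification.} 35R35; 35K85; 35K87; 91B70.
\end{abstract}

\section{Introduction}

We revisit the free boundary problem of Guan, Peng and Xu \cite{GPX}, in which a trader may be long, flat or short in a stock with a hidden trend. The meaning of the variables is recalled in the Appendix.

Let $\Omega=(0,1)\times(0,T]$, $k_\pm=1\pm K$ and $\HH=\partial_t-\LL$. The three value functions solve the variational inequality (VI) system
\begin{equation}\label{VI}
\left\{
\begin{array}{l}
\min\{\HH v_0,\ v_0-v_1+k_+,\ v_0-v_{-1}-k_-\}=0,\\[1mm]
\min\{\HH v_1,\ v_1-v_0-k_-\}=0,\\[1mm]
\min\{\HH v_{-1},\ v_{-1}-v_0+k_+\}=0
\end{array}
\right.\qquad\text{in }\Omega,
\end{equation}
with
\begin{equation}\label{IC}
v_0(\cdot,0)=0,\qquad v_1(\cdot,0)=k_-,\qquad v_{-1}(\cdot,0)=-k_+.
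\end{equation}
Here $\LL=A\partial_{pp}+B\partial_p+c$, where
\begin{gather*}
A=d\,p^2(1-p)^2,\qquad B=\lambda_2(1-p)-\lambda_1p+\mu p(1-p),\qquad c=\mu(p-p_0),\\
\mu=\mu_1-\mu_2,\qquad d=\frac{\mu^2}{2\sigma^2},\qquad p_0=\frac{\rho-\mu_2}{\mu_1-\mu_2}.
\end{gather*}
The constants satisfy $0<K<1$, $\mu_2<\rho<\mu_1$ and $\sigma,\lambda_1,\lambda_2>0$. The operator degenerates on the edges $p=0$ and $p=1$. We prescribe no data there and only ask that solutions be bounded, as the one constructed in \cite{GPX} is.

Dai, Zhang and Zhu \cite{DZZ} treat the model without the short position. The difference of their two value functions solves a double obstacle problem; see Dai and Yi \cite{DY} for a related reduction. Guan, Peng and Xu \cite{GPX} regard \eqref{VI} as having no such reduction. They penalize the whole system and derive each estimate for a coupled pair of equations. For the smoothness of the boundaries, the 2020 version of their paper, to which we refer throughout, sends the reader to earlier work including Friedman \cite{Fr}.

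The closest recent work concerns other models. Ha, Jeon and Ok \cite{HJO} show that the free boundaries of a double obstacle problem are Lipschitz, and then apply boundary Harnack inequalities. Ha and Jeon \cite{HJ} study three-position pairs trading with fixed fees. They obtain Lipschitz boundaries by comparing time and space difference quotients, and smoothness from boundary estimates and a velocity identity. Our Section 3 has the same outline.

Our proof rests on two observations. First, \eqref{VI} does reduce to a scalar problem. Both $v_1-v_0$ and $v_0-v_{-1}$ solve the double obstacle problem of \cite{DZZ}, one starting from the lower obstacle and the other from the upper. Their order and their monotonicity in time therefore follow from scalar comparison, and no coupled estimate is needed. Second, one more comparison gives $|u_t|\le Cu_p$ locally for each of these two functions $u$. This says at once that the free boundaries are Lipschitz and that $u_t$ vanishes continuously on them. The resulting Stefan condition gives smoothness, strict monotonicity and separation together. We recover both main theorems of \cite{GPX}, with a necessary correction on the edges $p=0,1$ that is explained after Theorem \ref{thm:fb}.

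The individual devices are not new. Splitting a position into ordered two-state switching problems is an idea of Guo and Tomecek \cite{GT}. For two states, Yang and Jeon \cite{YJ} rebuild the value functions from the positive and negative parts of a residual. Bounding the time derivative by a space derivative appears in Soner and Shreve \cite{SS} and De Angelis and Stabile \cite{DS}, and we localize by a quadratic as in Caffarelli \cite{Ca}. Straightening the boundary and iterating linear estimates is Schaeffer's method \cite{Sc}. Uniqueness is the usual argument for switching systems without free loops, as in \cite{HJ}.

Section 2 solves the scalar problem and builds the solution of \eqref{VI} from it. Section 3 treats the free boundaries. The Appendix contains the background and the example.

\section{Existence and uniqueness by a scalar penalty approximation}

Put $\Omega_\delta=(\delta,1-\delta)\times(0,T]$ and $Q_\delta=[\delta,1-\delta]\times[\delta,T]$ for small $\delta>0$. Let $\WW$ be the space of bounded functions on $\Omega$ that lie in $W^{2,1}_q(\Omega_\delta)$ for all $\delta$ and all $q<\infty$. By Sobolev embedding, they lie in $C^{1+\alpha,(1+\alpha)/2}(\overline\Omega_\delta)$ for all $\alpha\in(0,1)$. Relations between weak derivatives are meant almost everywhere.

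We use the following linear facts; see \cite[Chapter IV]{LSU} and \cite[Chapters II, IV, V, VII]{Li}. Let $P=\partial_t-m_2\partial_{yy}-m_1\partial_y-m_0$ on a closed rectangle $R$, with $m_2$ positive and continuous and $m_1,m_0$ bounded. Let $z\in C(R)$ be locally $W^{2,1}_q$ off the parabolic boundary $\partial'R$, for all $q<\infty$.
\begin{itemize}
\item[(M)] \emph{Maximum principles.} If $Pz\ge0$, and $z\ge0$ on $\partial'R$, then $z\ge0$. For classical $z$ the lateral condition may be replaced by $z_y=0$. If such a $z$ vanishes at a point off $\partial'R$, it vanishes at all earlier times. If it is positive off $\partial'R$ and vanishes at a lateral point above the bottom, its inward derivative there, if it exists, is positive (Hopf's lemma).
\item[(L)] \emph{$L^q$ theory.} For bounded $f$, the problem $Pz=f$ with smooth Dirichlet data is solvable in $W^{2,1}_q(R)$. Suppose $Pz=f$ and $z=0$ on $\Gamma$, which is the bottom, one lateral side, or empty. Then $\|z\|_{W^{2,1}_q(R')}\le C(\|z\|_\infty+\|f\|_\infty)$ on each subrectangle $R'$ at positive distance from $\partial'R\setminus\Gamma$.
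\item[(S)] \emph{Schauder theory.} If moreover $f$ and the coefficients are in $C^{l,l/2}(R)$, where $l>0$ is not an integer, then $z\in C^{l+2,l/2+1}(R')$.
\end{itemize}
In (L) and (S), $z$ need only be continuous up to $\Gamma$. This form follows from the usual estimates by approximating the boundary values uniformly with smooth ones that vanish near $\Gamma$, and using (M).

For odd $n\ge3$ we take the increasing penalty
\[
\beta_n(r)=2\mu\Big(\frac{r-1}{K}\Big)^n .
\]
It equals $\pm2\mu$ at $k_\pm$ and tends to $0$ on $(k_-,k_+)$. For $k\in\{k_-,k_+\}$ consider
\begin{equation}\label{pen}
\HH u+\beta_n(u)=0\ \text{ in }\Omega_{1/n},\qquad u_p=0\ \text{ on the lateral sides},\qquad u(\cdot,0)=k.
\end{equation}
Since $|ck_\pm|\le2\mu$, the constants $k_-$ and $k_+$ are a subsolution and a supersolution. Hence \eqref{pen} has a solution with $k_-\le u\le k_+$ \cite[Chapter 2]{Pao}. It is smooth for $t>0$, and it lies in $C^{2,1}(\overline\Omega_{1/n})$ because constant initial data are compatible with the Neumann condition.

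\begin{lemma}\label{lem:pen}
This solution satisfies $u_p\ge0$. It satisfies $u_t\ge0$ if $k=k_-$, and $u_t\le0$ if $k=k_+$. For $n>2/\delta$,
\begin{equation}\label{cone}
|u_t|\le C_\delta\,u_p\quad\text{in }Q_\delta,
\end{equation}
with $C_\delta$ independent of $n$.
\end{lemma}

\begin{proof}
Let $\MM=\HH+\beta_n'(u)$. Then $\MM u_t=0$, and $u_t$ satisfies the Neumann condition. Its initial value $ck-\beta_n(k)$ lies in $[0,4\mu]$ if $k=k_-$ and in $[-4\mu,0]$ if $k=k_+$. By (M), $u_t$ keeps its sign. Since $\MM e^{\mu t}\ge0$, also $|u_t|\le4\mu e^{\mu T}$.

Put $D=p(1-p)\partial_p$. Then $\LL=dD^2+gD+c$ for a smooth function $g$ on $(0,1)$. Applying $D$ to \eqref{pen}, we find that $w=Du$ satisfies
\[
\MM w-(Dg)\,w=\mu p(1-p)u\ge\mu p(1-p)k_->0 .
\]
As $w=0$ on the parabolic boundary, $w\ge0$. With $\Lambda=\sup_{\Omega_{\delta/2}}|Dg|$, it follows that $\MM(e^{\Lambda t}w)\ge\kappa$ in $\Omega_{\delta/2}$ for some $\kappa>0$ independent of $n$.

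Fix $(p_*,t_*)\in Q_\delta$ and let
\[
\zeta=16\mu e^{\mu T}\delta^{-2}\big[(p-p_*)^2+(t-t_*)^2\big].
\]
Then $\zeta\ge|u_t|$ on the parabolic boundary of $\Omega_{\delta/2}$. Since $\beta_n'\ge0$, we have $\MM\zeta\ge\HH\zeta\ge-N$, with $N>0$ independent of $n$ and $(p_*,t_*)$. By (M),
\[
\frac N\kappa\,e^{\Lambda t}w+\zeta\pm u_t\ge0\quad\text{in }\Omega_{\delta/2}.
\]
Evaluating at $(p_*,t_*)$ gives \eqref{cone}.
\end{proof}

The solutions of \eqref{pen} satisfy $|\HH u|\le2\mu$. By (L), applied to $u-k$, a subsequence converges as $n\to\infty$, weakly in every $W^{2,1}_q(\Omega_\delta)$ and uniformly on every $\overline\Omega_\delta$. Call the limit $a$ if $k=k_-$ and $b$ if $k=k_+$. Since $\beta_n$ is increasing and tends to $0$ on $(k_-,k_+)$, each $u\in\{a,b\}$ is a solution in $\WW$ of the double obstacle problem
\begin{equation}\label{DO}
k_-\le u\le k_+,\qquad \HH u\le0\ \text{ on }\{u>k_-\},\qquad \HH u\ge0\ \text{ on }\{u<k_+\}.
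\end{equation}
Both limits inherit $|\HH u|\le2\mu$ and \eqref{cone}, and
\begin{equation}\label{mono}
a(\cdot,0)=k_-,\qquad b(\cdot,0)=k_+,\qquad a_p,\,b_p\ge0,\qquad a_t\ge0\ge b_t .
\end{equation}

All comparisons on the degenerate domain $\Omega$ will come from the next lemma.

\begin{lemma}\label{lem:max}
Let $h$ be the maximum of finitely many $h_i\in\WW$, with $h(\cdot,0)\le0$. Suppose that at each point where $h>0$, some $h_i$ attains the maximum and satisfies $\HH h_i\le0$ near that point. Then $h\le0$.
\end{lemma}

\begin{proof}
Let $\psi=e^{\Lambda t}\big(\frac1p+\frac1{1-p}\big)$ with $\Lambda>2d+\lambda_1+\lambda_2+2\mu$. From $-\lambda_1p\le B\le(\lambda_2+\mu)(1-p)$ we get $\HH\psi>0$. If $h$ is positive somewhere, then, $h$ being bounded, $h/\psi$ has a maximum $m>0$ at a point of $\Omega$. Choose $h_i$ for this point. The function $m\psi-h_i$ is nonnegative, vanishes there, and satisfies $\HH(m\psi-h_i)>0$ nearby. This contradicts the strong maximum principle.
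\end{proof}

\begin{lemma}\label{lem:order}
We have $a\le b$, $\ a\le k_-e^{(\mu_1-\rho)t}$ and $\ b\ge k_+e^{-(\rho-\mu_2)t}$.
\end{lemma}

\begin{proof}
Where $a>b$ we have $a>k_-$ and $b<k_+$, so $\HH(a-b)\le0$ by \eqref{DO}. Where $a>\phi:=k_-e^{(\mu_1-\rho)t}$ we have $\HH a\le0\le\HH\phi$, since $c\le\mu_1-\rho$. Where $b<\chi:=k_+e^{-(\rho-\mu_2)t}$ we have $\HH b\ge0\ge\HH\chi$, since $c\ge\mu_2-\rho$. Apply Lemma \ref{lem:max} to each of $a-b$, $a-\phi$ and $\chi-b$.
\end{proof}

We can now prove the first main result of \cite{GPX}.

\begin{theorem}\label{thm:v}
Problem \eqref{VI}--\eqref{IC} has exactly one solution in $\WW^3$. It satisfies
\[
v_1-v_0=a,\qquad v_0-v_{-1}=b.
\]
In particular $1-K\le v_1-v_0\le v_0-v_{-1}\le1+K$, and both differences are nondecreasing in $p$.
\end{theorem}

\begin{proof}
Write $f^\pm=\max\{\pm f,0\}$. Let $v_0\in\WW$ solve
\[
\HH v_0=(\HH a)^-+(\HH b)^+,\qquad v_0(\cdot,0)=0.
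\]
To obtain it, solve on $\Omega_{1/n}$ with zero Dirichlet data. These solutions are bounded by $4\mu te^{\mu t}$ in absolute value, so (L) gives a convergent subsequence. Put $v_1=v_0+a$ and $v_{-1}=v_0-b$. Then \eqref{IC} holds, and
\[
\HH v_1=(\HH a)^++(\HH b)^+,\qquad \HH v_{-1}=(\HH a)^-+(\HH b)^- .
\]
So every entry in \eqref{VI} is nonnegative. By \eqref{DO}, $\HH v_0=0$ where $a<k_+$ and $b>k_-$. Where $a>k_-$, also $b\ge a>k_-$, so $\HH v_1=0$. Where $b<k_+$, also $a\le b<k_+$, so $\HH v_{-1}=0$. This proves \eqref{VI}.

For uniqueness, let $v,\tilde v$ be any two solutions and put $h_i=v_i-\tilde v_i$. Fix a point and an index $i$ maximizing $h_i$ there. Suppose a constraint in the inequality for $v_i$ is active at this point, say $v_i=v_j+\gamma$ with $|i-j|=1$. Since $\tilde v_i\ge\tilde v_j+\gamma$, the index $j$ is also maximizing, and we move to it. The constraint leading back from $j$ to $i$ is inactive because $k_-<k_+$. After at most two moves we therefore reach a maximizing index $i$ with no active constraint. Then $\HH v_i=0\le\HH\tilde v_i$ near the point. Lemma \ref{lem:max} gives $v\le\tilde v$, and by symmetry $v=\tilde v$.
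\end{proof}

\section{Free boundaries and trading regions}

Let $\cS_{i,j}\subseteq\Omega$ be the region for switching from position $i$ to position $j$, that is, the set where the constraint involving $v_j$ is active in the inequality for $v_i$. By Theorem \ref{thm:v},
\[
\cS_{1,0}=\{a=k_-\},\quad \cS_{0,1}=\{a=k_+\},\quad \cS_{0,-1}=\{b=k_-\},\quad \cS_{-1,0}=\{b=k_+\}.
\]
For $u\in\{a,b\}$ and $0<t\le T$, define
\[
s_u^-(t)=\sup\{p:u(p,t)=k_-\},\qquad s_u^+(t)=\inf\{p:u(p,t)=k_+\},
\]
with $\sup\emptyset=0$ and $\inf\emptyset=1$. Since $u_p\ge0$, the two contact sets in $\Omega$ are $\{p\le s_u^-(t)\}$ and $\{p\ge s_u^+(t)\}$. The four free boundaries of \cite{GPX} are
\[
p_{1,0}=s_a^-,\qquad p_{0,1}=s_a^+,\qquad p_{0,-1}=s_b^-,\qquad p_{-1,0}=s_b^+ .
\]

\begin{theorem}\label{thm:fb}
The free boundaries have the following properties.
\begin{enumerate}
\item[(i)] They are continuous on $(0,T]$. The functions $p_{0,-1},p_{-1,0}$ are nondecreasing, and $p_{0,1},p_{1,0}$ are nonincreasing.
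\item[(ii)] On the interval of times where its graph lies in $\Omega$, each is $C^\infty$ with nowhere vanishing derivative, and hence strictly monotone.
\item[(iii)] For $0<t\le T$,
\[
0\le p_{0,-1}(t)\le p_{1,0}(t)<p_0<p_{-1,0}(t)\le p_{0,1}(t)\le1 .
\]
No two boundaries meet in $\Omega$: we have $p_{0,-1}(t)<p_{1,0}(t)$ unless both equal $0$, and $p_{-1,0}(t)<p_{0,1}(t)$ unless both equal $1$.
\item[(iv)] $p_{1,0}(0+)=p_{-1,0}(0+)=p_0$.
\item[(v)] $p_{0,1}(t)=1$ for $t\le t_1:=\frac1{\mu_1-\rho}\log\frac{1+K}{1-K}$, and $p_{0,-1}(t)=0$ for $t\le t_0:=\frac1{\rho-\mu_2}\log\frac{1+K}{1-K}$.
\end{enumerate}
\end{theorem}

This is Theorem 3.1 of \cite{GPX}, with the added conclusion that the derivatives do not vanish. That theorem asserts smoothness, strict monotonicity and strict separation without excluding the values $0$ and $1$, which only record that a trading region is empty at that time. The exclusion is necessary in all three cases. Strict monotonicity on all of $(0,T]$ contradicts (v). In the example of the Appendix, $p_{0,-1}=p_{1,0}=0$ for $t\ge1$, and $p_{0,1}$ is not differentiable at the time it leaves $p=1$. The summary of the theorem in \cite[Table 1]{HJ} is likewise restricted to the interior parts of the curves.

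We deduce the theorem from two propositions. In both, $u$ is $a$ or $b$, and $s^\pm=s_u^\pm$. On the set
\[
\NN=\{k_-<u<k_+\}=\{(p,t)\in\Omega:s^-(t)<p<s^+(t)\}
\]
we have $\HH u=0$, so $u$ is smooth there by (S).

\begin{proposition}\label{prop:lip}
The functions $s^\pm$ are continuous on $(0,T]$, and locally Lipschitz where their values lie in $(0,1)$. Moreover $s^-\le p_0\le s^+$, and $u_t$ has no zero in $\NN$.
\end{proposition}

\begin{proof}
By \eqref{cone}, for any two points of $Q_\delta$,
\begin{equation}\label{slide}
p-p'\ge C_\delta|t-t'|\quad\Longrightarrow\quad u(p,t)\ge u(p',t').
\end{equation}
Let $\hat s=\min\{\max\{s^-,\delta\},1-\delta\}$. Suppose that $\hat s(t)-\hat s(t')>C_\delta|t-t'|$ for some $t,t'\in[\delta,T]$. Put $p=\hat s(t)$ and $p'=p-C_\delta|t-t'|$. Then $p\le s^-(t)$ and $p'>s^-(t')$, so $u(p,t)=k_-<u(p',t')$. This contradicts \eqref{slide}, so $\hat s$ is Lipschitz on $[\delta,T]$. The same argument applies to $s^+$. As $\delta$ is arbitrary, the first assertion follows.

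On the relatively open set $\{p<s^-(t)\}$, \eqref{DO} gives $0\le\HH u=-ck_-$, that is, $p\le p_0$. So $s^-\le p_0$, and likewise $s^+\ge p_0$. Also $s^-<s^+$, because $u(p_0,t)$ cannot equal both $k_-$ and $k_+$.

Thus $\NN$ is the region between two disjoint continuous graphs. In it, $u_t$ has one sign and $\HH u_t=0$. If $u_t$ vanished at some $(p_*,t_*)\in\NN$, the strong maximum principle would give $u_t=0$ in $\NN\cap\{t\le t_*\}$. Since $u_t=0$ almost everywhere on the contact sets, we would get $u(p_*,t_*)=u(p_*,0)\in\{k_-,k_+\}$, which is false in $\NN$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $s$ be $s^-$ or $s^+$. On the set of times where $0<s<1$, the function $s$ is $C^\infty$, with $s'\ne0$ and $s\ne p_0$.
\end{proposition}

\begin{proof}
We treat $s=s^-$. For $s^+$, take $y<0$ below and replace $k_-$ by $k_+$. Fix $t_*$ with $0<s(t_*)<1$. For $t$ near $t_*$ and small $y>0$, the point $(s(t)+y,t)$ lies in $\NN$. Put
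\[
W(y,t)=u_p(s(t)+y,t),\qquad Z(y,t)=u_t(s(t)+y,t).
\]
The function $u_p$ is continuous, and it vanishes where $u$ takes its extreme value $k_-$. So $W$ extends continuously by $0$ to $y=0$. By \eqref{cone}, so does $Z$. Since $s$ is Lipschitz, for $y>0$ and almost every $t$ we have
\begin{gather}
Z_t=AZ_{yy}+(B+s')Z_y+cZ,\label{Zeq}\\
AW_y=Z-BW-cu,\qquad W_t=s'W_y+Z_y,\label{Weq}
\end{gather}
where $A,B,c,u$ are evaluated at $p=s(t)+y$.

In \eqref{Zeq} the leading coefficient is continuous and the others are bounded. By (L) and Sobolev embedding, $Z\in C^{3/2,3/4}$ up to $y=0$ near $t_*$. In particular $Z_y$ is continuous there. By the first identity in \eqref{Weq}, $W_y$ is also continuous up to $y=0$, with $W_y(0,t)=-k_-c(s)/A(s)$. Integrate the second identity over an arbitrary small time interval and let $y\to0$. The left side tends to $0$, and we obtain the Stefan condition
\begin{equation}\label{stefan}
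k_-\,c(s(t))\,s'(t)=A(s(t))\,Z_y(0,t)\qquad\text{for almost every $t$ near $t_*$}.
\end{equation}

By Proposition \ref{prop:lip}, $Z$ has a strict sign for $y>0$, so Hopf's lemma gives $Z_y(0,t_*)\ne0$. The right side of \eqref{stefan} is thus bounded away from $0$ near $t_*$. As $s'$ is bounded, this forces $c(s(t_*))\ne0$, that is, $s(t_*)\ne p_0$. Hence, near $t_*$,
\begin{equation}\label{ode}
s'=F(s)\,Z_y(0,t),\qquad\text{where $F=A/(k_-c)$ is smooth and nonzero.}
\end{equation}
So $s$ is $C^1$ there, and $s'\ne0$.

Finally, suppose that $Z\in C^{l+1,(l+1)/2}$ up to $y=0$ near $t_*$ for some $l\in\{\frac12,\frac32,\dots\}$, as we know for $l=\frac12$. Then $Z_y(0,\cdot)\in C^{l/2}$, and \eqref{ode} gives $s\in C^{1+l/2}$. The coefficients of \eqref{Zeq} are then in $C^{l,l/2}$, and (S) gives $Z\in C^{l+2,(l+2)/2}$ in a smaller neighbourhood. By induction, and since $t_*$ was arbitrary, $s$ is $C^\infty$.
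\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
Part (i) follows from Proposition \ref{prop:lip} and $a_t\ge0\ge b_t$. Part (ii) is contained in Proposition \ref{prop:smooth}.

(iii) The two propositions give $p_{1,0}<p_0<p_{-1,0}$. From $a\le b$ we get $p_{0,-1}\le p_{1,0}$ and $p_{-1,0}\le p_{0,1}$. By uniqueness, the solution is the restriction of the one with a longer horizon, so we may assume $t<T$. If $p_{1,0}(t)>0$, then (i) and (ii) give
\[
p_{0,-1}(t)\le p_{0,-1}(T)\le p_{1,0}(T)<p_{1,0}(t).
\]
Likewise, if $p_{-1,0}(t)<1$, then $p_{-1,0}(t)<p_{-1,0}(T)\le p_{0,1}(T)\le p_{0,1}(t)$.

(iv) If $p_{1,0}(0+)<p_0$, then $\HH a=0$ on $(p_{1,0}(0+),p_0)\times(0,T]$. By (S), applied to $a-k_-$, the function $a$ is smooth up to $t=0$ there. So $a_t(p,0)=c(p)k_-<0$, contradicting \eqref{mono}. In the same way, $p_{-1,0}(0+)>p_0$ would give $b_t(p,0)=c(p)k_+>0$ on $(p_0,p_{-1,0}(0+))$.

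(v) By Lemma \ref{lem:order}, $a<k_+$ for $t<t_1$ and $b>k_-$ for $t<t_0$. The times $t_1$ and $t_0$ themselves are covered by continuity.
\end{proof}

\appendix
\section*{Appendix}

Nothing below is used in the proofs of Theorems \ref{thm:v} and \ref{thm:fb}.

\subsection*{Financial background}

In the model of \cite{GPX}, the drift of a stock jumps between $\mu_1$ and $\mu_2$ at rates $\lambda_1,\lambda_2$ and is not observed. The volatility is $\sigma$, the discount rate is $\rho$ and the proportional fee is $K$. The variable $p$ is the conditional probability of the higher drift, $t$ is the time left, and $v_i$ is the value of holding $i$ shares, divided by the stock price.

Gains and fees are additive over shares. A position in $\{-1,0,1\}$ can therefore be viewed as the sum of two accounts, one in $\{0,1\}$ and one in $\{-1,0\}$. The functions $a$ and $b$ are the values of one more share in these accounts. The inequality $a\le b$ is the reason the two accounts can be run separately: when one opens a position, the other has closed its own.

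\subsection*{An example on the edges}

Take $K=\frac12$, $\mu_1-\rho=2$, $\rho-\mu_2=1$, $\lambda_1=1$, $\lambda_2=10$, $T=3$ and any $\sigma>0$. Then
\[
k_-=\tfrac12,\qquad k_+=\tfrac32,\qquad c=3p-1,\qquad B=10-8p-3p^2 .
\]
If $\phi\le k_+$ and $\HH\phi\le0$, then \eqref{DO} gives $\HH(\phi-a)\le0$ wherever $\phi>a$. So such a $\phi$ can be compared with $a$ by Lemma \ref{lem:max}.

\medskip
\noindent\emph{Two boundaries coincide on $p=0$.}
For $t\le2$, the function $\phi=(p+t)/2$ satisfies $\phi\le k_+$, $\phi(\cdot,0)\le k_-$ and
\[
2\HH\phi=-9(1-p)+t(1-3p)\le0 .
\]
Hence $a\ge(p+t)/2$ for $t\le2$. So $p_{1,0}(1)=0$, and $p_{0,-1}=p_{1,0}=0$ on $[1,T]$.

\medskip
\noindent\emph{A boundary has a corner on $p=1$.}
For the solution $u$ of \eqref{pen}, the function $\omega=u_p$ vanishes on the parabolic boundary and satisfies
\[
\omega_t-A\omega_{pp}-(A'+B)\omega_p+\big(9+3p+\beta_n'(u)\big)\omega=3u\le\tfrac92 .
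\]
Thus $0\le a_p\le\frac12$, and $a(1-,t)$ is continuous in $t$. Since $a\ge(p+t)/2$, it reaches $\frac32$ at a first time $\tau\in(0,2]$. Write $y=1-p$. Then $p_{0,1}=1$ on $(0,\tau]$, and $a\ge\frac32-\frac y2$ for $t\ge\tau$.

Put $\theta=(t-\tau)/2$. On the strip $0<y\le\eta$, $0\le\theta\le\eta/4$, consider
\[
\phi=\frac32-\frac{\big((y-\theta)^+\big)^2}{y}.
\]
We have $\phi\le\frac32-\frac y2\le a$ when $\theta=0$ or $y=\eta$. Also $\phi_t\le1$, $0\le\phi_p\le1$ and $\phi_{pp}\ge-2/y$. Hence, for small $y$,
\[
\HH\phi\le1+2dy+|B|-c\,\big(\tfrac32-y\big).
\]
The right side tends to $-1$ as $y\to0$, so $\HH\phi\le0$ if $\eta$ is small. The proof of Lemma \ref{lem:max}, applied on the strip, gives $a\ge\phi$. Therefore $p_{0,1}(t)\le1-(t-\tau)/2$ for $t$ slightly larger than $\tau$, and $p_{0,1}$ is not differentiable at $\tau$.

\begin{thebibliography}{99}

\bibitem{Ca} L.~A. Caffarelli, The obstacle problem revisited, \emph{J. Fourier Anal. Appl.} 4 (1998), 383--402.

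\bibitem{DY} M. Dai and F. Yi, Finite-horizon optimal investment with transaction costs: a parabolic double obstacle problem, \emph{J. Differential Equations} 246 (2009), 1445--1469.

\bibitem{DZZ} M. Dai, Q. Zhang and Q.~J. Zhu, Trend following trading under a regime switching model, \emph{SIAM J. Financial Math.} 1 (2010), 780--810.

\bibitem{DS} T. De Angelis and G. Stabile, On Lipschitz continuous optimal stopping boundaries, \emph{SIAM J. Control Optim.} 57 (2019), 402--436.

\bibitem{Fr} A. Friedman, Parabolic variational inequalities in one space dimension and smoothness of the free boundary, \emph{J. Funct. Anal.} 18 (1975), 151--176.

\bibitem{GPX} C. Guan, J. Peng and Z.~Q. Xu, A free boundary problem arising from a multi-state regime-switching stock trading model, arXiv:2008.07082 (2020). Journal version: \emph{J. Differential Equations} 337 (2022), 436--459.

\bibitem{GT} X. Guo and P. Tomecek, Connections between singular control and optimal switching, \emph{SIAM J. Control Optim.} 47 (2008), 421--443.

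\bibitem{HJ} G. Ha and J. Jeon, Corners of free boundaries in pairs trading with asymmetric fees, arXiv:2612.10380 (2026).

\bibitem{HJO} G. Ha, J. Jeon and J. Ok, Finite-horizon optimal consumption and investment with time-varying job-switching costs, arXiv:2603.08050 (2026).

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Li} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Pao} C.~V. Pao, \emph{Nonlinear Parabolic and Elliptic Equations}, Plenum Press, 1992.

\bibitem{Sc} D.~G. Schaeffer, A new proof of the infinite differentiability of the free boundary in the Stefan problem, \emph{J. Differential Equations} 20 (1976), 266--269.

\bibitem{SS} H.~M. Soner and S.~E. Shreve, A free boundary problem related to singular stochastic control: the parabolic case, \emph{Comm. Partial Differential Equations} 16 (1991), 373--424.

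\bibitem{YJ} Z. Yang and J. Jeon, A problem of finite-horizon optimal switching and stochastic control for utility maximization, arXiv:2309.12588 (2023).

\end{thebibliography}

\end{document}
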